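\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Dfd}{\mathcal{D}_{\mathrm{fd}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The Derived Classification of Folded Gentle Algebras]{The Derived Classification of Folded Gentle and Skewed-Gentle Algebras}
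\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the derived equivalence classes of folded gentle algebras over an arbitrary field. A finite-dimensional algebra is derived equivalent to a connected folded gentle algebra if and only if it is a connected folded gentle algebra with the same Avella-Alaminos--Geiss invariant and the same multiset of crease fields. These two invariants also classify the larger class in which the quadratic relations are allowed to split. In particular, two connected skewed-gentle algebras with special loops are derived equivalent if and only if they have the same Avella-Alaminos--Geiss invariant and the same number of special loops. We assume nothing about the characteristic or the global dimension. Finally, the classification extends to homologically smooth graded algebras of this kind.
\end{abstract}

\tableofcontents

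\section{Introduction}
Two results describe \emph{gentle algebras} up to derived equivalence. The first, due to Schr\"oer and Zimmermann \cite{SZ}, is that the class is closed under derived equivalence. The second says which gentle algebras are equivalent to each other. Avella-Alaminos and Geiss \cite{AG} attached to a gentle algebra a derived invariant, which is a multiset of pairs of integers. This invariant is not complete. It must be supplemented by data coming from a line field on a surface: a greatest common divisor in genus one, and a parity and an Arf invariant in higher genus (\cite{LP,APS,Opper}). The classification was extended to smooth and proper graded gentle algebras in \cite{JSW}.

Duffield \cite{Duffield} introduced \emph{folded gentle algebras}, in which certain loops, called \emph{crease loops}, satisfy irreducible quadratic relations. He proved the analogue of the first result: an algebra derived equivalent to a folded gentle algebra is folded gentle, and there are finitely many such algebras up to Morita equivalence. This leaves open which folded gentle algebras are derived equivalent.

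The same question arises for the \emph{skewed-gentle algebras} of \cite{GP}, whose special loops are idempotent. Amiot and Br\"ustle \cite{AB} showed, in characteristic different from two, that two of them are related by a $\ZZ_2$-invariant tilting object exactly when their orbifolds with line fields are diffeomorphic. Their theorem does not cover other tilting objects. Graded skewed-gentle algebras describe partially wrapped Fukaya categories of orbifold surfaces (\cite{AP,BSW}), and a classification analogous to the gentle one is anticipated in \cite{BSW}. Most recently, Xing \cite{Xing} proved that the numbers of ordinary arrows and of special loops are derived invariants of skewed-gentle algebras whose quivers have at least three vertices.

In this paper we answer both questions. The answer is simpler than for gentle algebras, because a single crease removes all of the additional invariants of the line field.

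In Section~\ref{sec:Defn}, we define \emph{creased gentle algebras}. Each crease loop of such an algebra generates a \emph{crease algebra}, which is either a quadratic field extension of the ground field $K$ or is $K\times K$. Folded gentle and skewed-gentle algebras are the two extreme cases. We write $\cL(A)$ for the multiset of isomorphism classes of crease algebras, and we extend the Avella-Alaminos--Geiss invariant $\AG(A)$ to this setting.

In Section~\ref{sec:Basic}, we compute the Serre functor from a short exact sequence of bimodules, and use it to locate the periodic objects of the perfect derived category. In Section~\ref{sec:Slides}, we construct derived equivalences by sliding edges of a ribbon graph, and we reduce every ribbon graph with a crease to a normal form. These are combined in Section~\ref{sec:Class} to give our main result.

\begin{thm*}[Theorem~\ref{thm:Main}]
Let $A$ and $A'$ be connected creased gentle algebras, each with at least one crease. Then $A$ and $A'$ are derived equivalent if and only if
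\[
\AG(A)=\AG(A') \qquad\text{and}\qquad \cL(A)=\cL(A').
\]
The same holds for graded creased gentle algebras that have no punctures and whose crease algebras are separable.
\end{thm*}

The graded algebras in the last sentence are the homologically smooth ones, so this is the analogue of the classification in \cite{JSW}.

\begin{cor*}[Corollary~\ref{cor:Skew}]
Two connected skewed-gentle algebras, each with a special loop, are derived equivalent if and only if they have the same Avella-Alaminos--Geiss invariant and the same number of special loops.
\end{cor*}

In Section~\ref{sec:Closure}, we give a new proof of closure under derived equivalence, which is independent of \cite{Duffield} and \cite{SZ}. It characterises the algebras by a property of the trace form. We obtain the following sharpening of Duffield's theorem.

\begin{thm*}[Corollary~\ref{cor:Folded}]
Let $A$ be a connected folded gentle algebra and let $B$ be any finite-dimensional algebra. Then $B$ is derived equivalent to $A$ if and only if $B$ is a connected folded gentle algebra with $\AG(B)=\AG(A)$ and $\cL(B)=\cL(A)$.
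\end{thm*}

We also list the few algebras with creases that are derived equivalent to gentle algebras (Proposition~\ref{prop:Gentle}). The comparison of any two connected creased gentle algebras is thereby either settled here or reduced to the gentle case. Appendix~\ref{sec:Example} contains a worked example.

Several ingredients have antecedents. The ribbon graph of a gentle algebra is due to Schroll \cite{Schroll}, and our matrix description follows the normalisation used by Burban and Drozd \cite{BD}. Slides are the algebraic form of the changes of arc system in \cite{HKK}, and the normal form uses the cut-and-paste argument from the classification of surfaces. Reading an invariant from periodic objects goes back to \cite{AG}; see \cite{Gnedin} for a treatment of gentle orders through the canonical bimodule. The description of a Serre functor by means of boundary objects is familiar from Fukaya categories. Lemma~\ref{lem:Punctures} extends results of \cite{Kalck,CL} on singularity categories.

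Two things are not proved here. For graded algebras with punctures or inseparable creases, we show only that equality of the invariants is sufficient. Also, skewed-gentle algebras are not closed under derived equivalence, and we do not describe the algebras outside our class that are derived equivalent to them; see \cite{AP,BSW} for that problem.

\section{The Definition of Creased Gentle Algebras}\label{sec:Defn}
\subsection{Preliminaries and notation}
Throughout, $K$ is an arbitrary field and $D=\Hom_K(-,K)$. Modules are right modules unless we say otherwise. A graded algebra is regarded as a dg algebra with zero differential. We write $\per A$ for its perfect derived category and $\Dfd(A)$ for the derived category of dg modules with finite-dimensional total cohomology. We put $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.

Two graded algebras are \emph{derived equivalent} if a dg bimodule induces an equivalence of their derived categories. Quasi-isomorphic dg algebras are derived equivalent, and $A$ is derived equivalent to the dg endomorphism algebra of any generator of $\per A$ (\cite{Keller}). For ungraded algebras, this notion agrees with $K$-linear triangle equivalence of bounded derived categories. It then holds precisely when one algebra is the endomorphism algebra of a tilting complex over the other (\cite{Rickard1,Rickard2}).

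\subsection{Quivers and ribbon graphs}
\begin{defn}
Let $Q$ be a finite quiver with a set of distinguished loops $\eta_c$, called \emph{crease loops}. Let $Z$ be a set of paths of length two in the remaining (\emph{ordinary}) arrows. Suppose that $(Q,Z\cup\{\eta_c^2\}_c)$ is a gentle pair with finite-dimensional algebra. For each $c$, let $q_c\in K[x]$ be a monic quadratic polynomial with no repeated root in $K$. We call $KQ/\langle Z,q_c(\eta_c)\rangle$ a \emph{creased gentle algebra}, and we call it \emph{connected} if $Q$ is connected.
\end{defn}

The \emph{crease algebra} $L_c=K[x]/(q_c)$ is a field or is isomorphic to $K\times K$. In the second case we call the crease \emph{split}. The algebra is gentle if it has no creases and skewed-gentle if all of its creases are split. It is folded gentle in the sense of \cite{Duffield} if it has a crease and none is split. We use these names also for Morita equivalent algebras.

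\begin{defn}
A \emph{creased ribbon graph} $\Gamma$ consists of the following.
\begin{enumerate}[label=(\alph*)]
\item A finite set $H$ of \emph{half-edges}, partitioned into a set $V$ of non-empty linearly ordered subsets, called \emph{vertices}. The notation $h<k$ implies that $h$ and $k$ lie at the same vertex.
\item An involution $\iota$ of $H$, whose orbits are called \emph{edges}. The edge of $h$ is denoted by $e(h)$. An edge is \emph{ordinary} if it has two elements, and is a \emph{crease} otherwise.
\item For each crease $e$, an algebra $L_e$ that is a quadratic field extension of $K$ or is $K\times K$. For ordinary $e$ we put $L_e=K$.
\end{enumerate}
A \emph{grading} is a function $d\colon H\to\ZZ$. The terms \emph{connected} and \emph{tree} refer to the graph formed by the vertices and the ordinary edges.
\end{defn}

Let $U_h$ be a copy of $L_{e(h)}$ placed in degree $d(h)$, and put
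\[
N_v=\bigoplus_{h\in v}U_h,\qquad N=\bigoplus_{v\in V}N_v,\qquad M=\prod_{v\in V}\End_K(N_v).
\]
The algebra $S=\prod_eL_e$ embeds in $M$, with $L_e$ acting by multiplication on $U_h$ for each $h\in e$. Define a graded subalgebra of $M$ by
\[
A(\Gamma,d)=S\oplus J,\qquad J=\bigoplus_{h<k}\Hom_K(U_h,U_k),
\]
and write $A(\Gamma)=A(\Gamma,0)$. We denote the identity of $L_e$ also by $e$, and we put $P_e=eA(\Gamma,d)$.

Let $1_h\in U_h$ be the identity element. Fix a non-zero linear form $t_h$ on $U_h$, with $t_h(1_h)=1$ if $e(h)$ is ordinary and $t_h(1_h)=0$ if it is a crease. Extend it by zero to $N$. The pairing $(x,y)\mapsto t_h(xy)$ on $L_{e(h)}$ is non-degenerate, as the kernel of $t_h$ contains no non-zero ideal. For consecutive half-edges $p<h$, we call the element $x\mapsto t_p(x)1_h$ of $J$ an \emph{arrow}.

\begin{lem}
The creased gentle algebras are precisely the algebras $A(\Gamma)$.
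\end{lem}
\begin{proof}
Given $\Gamma$, take its edges as the vertices of $Q$ and its arrows as the ordinary arrows of $Q$. Let $\eta_c$ be a generator of $L_c$. Two arrows that meet at an ordinary edge have non-zero product exactly when they meet in the same half-edge. Two arrows that meet at a crease $c$ have product zero, and the product becomes non-zero when $\eta_c$ is inserted. Let $Z$ be the set of vanishing products. Then the gentle axioms hold.

Conversely, the gentle axioms allow us to distribute the ordinary arrows at each vertex of $Q$ over two half-edges (one half-edge at a crease) according to these rules. The arrows link the half-edges into chains. No chain is closed, by finite-dimensionality, and we take the chains as the vertices of $\Gamma$.

In either direction, the paths avoiding $Z$ and the $\eta_c^2$ span $KQ/\langle Z,q_c(\eta_c)\rangle$ and are mapped to a basis of $A(\Gamma)$.
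\end{proof}

Choosing $d$ amounts to giving arbitrary degrees to the ordinary arrows and degree zero to the crease loops.

\subsection{The invariants}
Order each set $v\sqcup\{v\}$ cyclically by placing the symbol $v$ after the last half-edge and before the first. Let $s$ be the resulting successor permutation of $H\sqcup V$. Extend $\iota$ by the identity on $V$, and put $\varphi=s\iota$.

\begin{defn}
A \emph{face} is a cycle of $\varphi$. Put $\wt(h)=1+d(\iota h)-d(h)$ for $h\in H$. The \emph{type} of a face $f$ is the pair $(m,\ell)$ given by
\[
m=|f\cap V|,\qquad \ell=\sum_{h\in f\cap H}\wt(h)-m.
\]
We call $f$ a \emph{boundary face} if $m>0$ and a \emph{puncture} if $m=0$. For $A=A(\Gamma,d)$, let $\AG(A)$ be the multiset of types of all faces. Let $\cL(A)$ be the multiset of $K$-isomorphism classes of the algebras $L_c$, with $c$ a crease.
\end{defn}

When $d=0$, the number $m$ counts the permitted threads of a face and $\ell$ counts the ordinary arrows on its forbidden threads. For gentle algebras we thus recover the invariant of \cite{AG}. If $\Gamma$ has $n$ ordinary edges and $o$ creases, then summing over all faces gives
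\begin{equation}\label{eq:Euler}
\sum_f(m+\ell)=|H|=2n+o,\qquad \sum_f(m-\ell)=2(|V|-n)-o.
\end{equation}

\section{Basic Properties of Creased Gentle Algebras}\label{sec:Basic}
In this section $A=A(\Gamma,d)$, with $d$ arbitrary. The category $\per A$ is Krull--Schmidt, and its spaces $\Hom^*(X,Y)$ are finite-dimensional.

\subsection{Boundary modules}
Each $N_v$ is a left $A$-module. We call the right module $W_v=DN_v$ a \emph{boundary module}. For $h\in v$ we have submodules
\[
W_{<h}=\bigoplus_{k<h}DU_k\subseteq W_v,\qquad N_{>h}=\bigoplus_{k>h}U_k\subseteq N_v,
\]
and similarly $W_{\le h}$ and $N_{\ge h}$. Up to shifts of the grading, $eJ=\bigoplus_{h\in e}W_{<h}^{\dim U_h}$.

\begin{lem}\label{lem:Syzygy}
Up to shifts of the grading, there are exact sequences
\[
0\to W_{<h}\to P_{e(h)}\to W_{\le\iota h}\to0,\qquad
0\to N_{>\iota h}\to Ae(h)\to N_{\ge h}\to0.
\]
\end{lem}
\begin{proof}
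In the first sequence, the maps are $y\mapsto y(-)1_h$ and $a\mapsto t_{\iota h}\circ a$. The second map sends $L_{e(h)}$ bijectively onto $DU_{\iota h}$, and it sends $e(h)J$ onto $W_{<\iota h}$. Its kernel therefore consists of the elements of $e(h)J$ with image in $K1_h$, as required. The second sequence is dual, with maps $x\mapsto t_{\iota h}(-)x$ and $a\mapsto a(1_h)$.
\end{proof}

Note that $W_{\le\iota h}$ is $W_{<\varphi(h)}$ if $\varphi(h)\in H$, and is $W_{\varphi(h)}$ if $\varphi(h)\in V$. Suppose that $v,h_1,\dots,h_r,v^+$ are consecutive elements of a face, with $v,v^+\in V$ and $h_j\in H$. Then $W_{<h_1}=0$ and $N_{>\iota h_r}=0$. Splicing the sequences gives projective resolutions
\begin{equation}\label{eq:Res}
\begin{gathered}
0\to P_{e(h_1)}\to\dots\to P_{e(h_r)}\to W_{v^+}\to0,\\
0\to Ae(h_r)\to\dots\to Ae(h_1)\to N_v\to0.
\end{gathered}
\end{equation}
In both, the differentials are multiplication by the arrows from $\iota h_j$ to $h_{j+1}$. Put $\ell_v=\sum_j\wt(h_j)-1$, so that the $\ell_v$ in a face of type $(m,\ell)$ add up to $\ell$.

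\subsection{The Serre functor}
Let $I$ be the orthogonal complement of $A$ in $M$ with respect to the supertrace form. There is an exact sequence of graded bimodules
\begin{equation}\label{eq:Bimod}
0\to I\to M\to DA\to0,\qquad\text{where } M=\bigoplus_vN_v\otimes_KW_v.
\end{equation}
Define $u\in\prod_h\End_K(U_h)$ as follows. On an ordinary edge $\{h,\iota h\}$, it acts by $1$ on one of the two spaces and by $-(-1)^{d(h)+d(\iota h)}$ on the other. On a crease with $\eta^2=\lambda_1\eta+\lambda_2$, it is the algebra automorphism $\eta\mapsto\lambda_1-\eta$. Then $u^2=1$ and $uS=Su$.

Computing in the basis $1,\eta$ shows that $u$ and $u\eta$ have trace zero on a crease. Hence $uS$ is orthogonal to $S$. Since $\prod_h\End_K(U_h)$ has dimension $2\dim S$, we obtain
\[
I=uS\oplus J=uA=Au.
\]
Thus $\Theta=-\otimes_AI$ is an autoequivalence with $\Theta^2\cong\mathrm{id}$. Multiplication gives $I\otimes_AN_v\cong N_v$ and $\Theta W_v\cong W_v$. Put $\nu=-\otimes^{\mathbf L}_ADA$ and $\tau=\nu[-1]$. For $X\in\per A$, the sequence \eqref{eq:Bimod} gives a triangle
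\begin{equation}\label{eq:Triangle}
\tau X\to\Theta X\to\bigoplus_vH^*(X\otimes^{\mathbf L}_AN_v)\otimes_KW_v\to\nu X.
\end{equation}

\begin{prop}\label{prop:Serre}
The functor $\nu$ is a Serre functor of $\per A$. For each $v$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The space $\bigoplus_{w\in V}\Hom^*(W_{v^+},W_w)$ has a basis consisting of the identity and one morphism $x_v\colon W_{v^+}\to W_v[\ell_v]$.
\item $\nu W_{v^+}\cong W_v[\ell_v]$.
\end{enumerate}
\end{prop}
\begin{proof}
For perfect $X$, the space $\Hom^*(X,W_w)$ is dual to $H^*(X\otimes^{\mathbf L}_AN_w)$. Tensor the first resolution in \eqref{eq:Res} with $N$. Each term $e(h_j)N$ is two-dimensional and each differential has rank one, so the cohomology is two-dimensional. One class is detected by $t_{\iota h_r}$. It has degree zero and corresponds to the identity. The other is $1_{h_1}\in N_v$, in degree
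\[
\sum_j\bigl(d(h_j)-d(\iota h_j)\bigr)-(r-1)=-\ell_v.
\]
This proves (a).

The two resolutions in \eqref{eq:Res} are exchanged by $\Hom_A(-,A)$, so $\nu W_{v^+}\cong W_v[k]$ for some $k$. By \eqref{eq:Triangle}, $\nu$ preserves $\per A$. It is fully faithful there, by the standard duality $D\Hom(X,Y)\cong\Hom(Y,\nu X)$. Its essential image is thick and contains every $W_v$, so it contains every $\Theta X$ by \eqref{eq:Triangle}. Thus $\nu$ is a Serre functor. Finally, $\Hom^*(W_{v^+},W_v[k])$ is dual to $\Hom^*(W_{v^+},W_{v^+})$, and comparing degrees using (a) gives $k=\ell_v$.
\end{proof}

\subsection{Tubes and periodic objects}
For a boundary face $f$, let $\cT_f$ be the thick subcategory generated by the $W_v$ with $v\in f$. By Proposition~\ref{prop:Serre}, these subcategories are mutually orthogonal and stable under $\nu^{\pm1}$. If $f$ has type $(m,\ell)$, then $\nu^mW_v\cong W_v[\ell]$ for all $v\in f$. Let $\cT=\bigoplus_f\cT_f$. We call a face \emph{exceptional} if its type is $(1,1)$ or $(2,2)$. We call a connected $\Gamma$ \emph{Dynkin} if it is a tree with at most one crease.

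\begin{lem}\label{lem:Tube}
Suppose that $\Gamma$ is connected and not Dynkin. Let $f$ be a boundary face of type $(m,\ell)$.
\begin{enumerate}[label=(\alph*)]
\item $K_0(\cT_f)\cong\ZZ^m$, and $\cT_f$ has infinitely many indecomposable objects up to shift.
\item If $f$ is exceptional, then $\tau^2X\cong X$ for all $X\in\cT_f$.
\item If $f$ is not exceptional and $v\in f$, then $W_v$ is indecomposable and $\tau^2W_v\not\cong W_v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be the graded endomorphism algebra of $\bigoplus_{v\in f}W_v$. Give it a strictly unital minimal $A_\infty$-structure $(\mu_i)$ quasi-isomorphic to the dg endomorphism algebra (\cite{KellerA}). We claim that $\mu_i$ vanishes on the $x_v$ for all $i\ge2$.

The $x_v$ form an oriented cycle of length $m$. So $\mu_i$ of a composable sequence can involve an identity only if $i=jm$, and can involve some $x_v$ only if $i=jm+1$, where $j\ge1$. Since $\mu_i$ has degree $2-i$, these cases require $j(m-\ell)=2$ and $j(m-\ell)=1$ respectively. If $f$ is the only face, then $m-\ell=2(|V|-n)-o\le0$, as $\Gamma$ is not Dynkin. The claim follows in this case.

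If there is another face, then by connectedness there is $h_0\in f$ with $\iota h_0\notin f$. The indicator function $w$ of $h_0$ gives $A$ a second grading. The resolutions \eqref{eq:Res} are homogeneous for it, so we may choose the $x_v$ to be homogeneous and the $\mu_i$ to preserve it. The computation in Proposition~\ref{prop:Serre} shows that the second degrees of the $x_v$ add up to $\sum_{h\in f\cap H}(w(\iota h)-w(h))=-1$. In each of the two cases above, the input and output therefore differ in second degree by $j\neq0$. This proves the claim.

Let $\Lambda$ be the graded path algebra of an oriented $m$-cycle whose arrows have degrees $1-\ell_v$. The simple modules at its vertices also have graded endomorphism algebra $E$. Their higher products vanish by the same argument, with path length as the second grading. Hence $\cT_f$ is equivalent to the thick subcategory generated by these simple modules, which correspond to the $W_v$.

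As $\Lambda$ is graded hereditary, every dg $\Lambda$-module is isomorphic in the derived category to its cohomology (\cite[Section 3]{KYZ}). So the objects of $\cT_f$ correspond to the finite-dimensional nilpotent graded $\Lambda$-modules. There are uniserial such modules of every length, and (a) follows.

If $m=\ell$, we may shift the $W_v$ so that $\Lambda$ lies in degree zero. Then $\cT_f$ is the bounded derived category of a tube of rank $m$, which gives (b). For (c), the $W_v$ are indecomposable and pairwise non-isomorphic up to shift. So $\tau^2W_v\cong W_v$ forces $m\mid2$ and $\ell=m$.
\end{proof}

\begin{lem}\label{lem:Periodic}
Let $X\in\per A$ be indecomposable, and suppose that $\tau^kX\cong X[j]$ for some $k>0$ and $j\in\ZZ$. Then $X\in\cT$ or $\tau^2X\cong X$.
\end{lem}
\begin{proof}
Put $\Phi=\Theta\tau$. Serre functors commute with autoequivalences, so $\Phi^2Y\cong\tau^2Y$ for all $Y$. Applying $\Theta$ to \eqref{eq:Triangle} gives, for each $Y$, a morphism $\Phi Y\to Y$ with cone in $\cT$. The composite
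\[
g\colon X[2j]\cong\Phi^{2k}X\to\dots\to\Phi X\to X
\]
also has cone in $\cT$, as do its powers. Since $\Hom^*(X,X)$ is finite-dimensional and $X$ is indecomposable, $g$ is nilpotent or invertible. If a power of $g$ is zero, then $X$ is a direct summand of its cone, so $X\in\cT$. If $g$ is invertible, then $\Phi X\to X$ is a split epimorphism between indecomposable objects. Hence $\Phi X\cong X$ and $\tau^2X\cong X$.
\end{proof}

\section{Slides and Normal Forms}\label{sec:Slides}
The aim of this section is to prove the following, which places no condition on the gradings.

\begin{thm}\label{thm:Suff}
Let $A=A(\Gamma,d)$ and $A'=A(\Gamma',d')$, where $\Gamma$ and $\Gamma'$ are connected and have at least one crease. If $\AG(A)=\AG(A')$ and $\cL(A)=\cL(A')$, then $A$ and $A'$ are derived equivalent.
\end{thm}

\subsection{The moves}
We use the following operations on $(\Gamma,d)$, together with their inverses.
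\begin{enumerate}[label=(M\arabic*)]
\item Add a constant to $d$ on one vertex or on one edge.
\item Suppose that $h$ immediately precedes $k$ and that $e(h)\ne e(k)$. Remove $h$, reinsert it immediately after $\iota k$, and replace $d(h)$ by $d(h)+\wt(k)$. We say that $h$ \emph{slides} along $k$.
\end{enumerate}
In (M2), either edge may be a crease.

\begin{lem}\label{lem:SlideFaces}
Each move induces a type-preserving bijection on faces, under which every vertex stays in its face.
\end{lem}
\begin{proof}
For (M1) on an edge, no weight changes. For (M1) on a vertex $v$, note that a face contains as many half-edges $h\in v$ as half-edges $h$ with $\iota h\in v$, since $s$ permutes $v\sqcup\{v\}$ and $\varphi=s\iota$. So $\ell$ is unchanged.

For (M2), put $p=s^{-1}(h)$ and $q=s(\iota k)$. If $p\ne\iota k$, the only change to $\varphi$ is that
\[
(\iota p\mapsto h,\ \ \iota h\mapsto k\mapsto q)\quad\text{becomes}\quad(\iota p\mapsto k\mapsto h,\ \ \iota h\mapsto q).
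\]
If $p=\iota k$, then $\varphi$ is unchanged and $\iota h,k,h$ lie in one face. In both cases, $k$ passes from the face of $\iota h$ to the face of $h$. If $e(h)$ is a crease, these faces coincide and no weight changes. Otherwise $\wt(\iota h)$ increases by $\wt(k)$ and $\wt(h)$ decreases by $\wt(k)$, which compensates for the transfer of $k$.
\end{proof}

\begin{prop}\label{prop:Slide}
If $(\Gamma',d')$ is obtained from $(\Gamma,d)$ by a move, then $A(\Gamma,d)$ and $A(\Gamma',d')$ are derived equivalent.
\end{prop}
\begin{proof}
The move (M1) either leaves $A=A(\Gamma,d)$ unchanged or shifts one summand $P_e$ of the generator $A$. So consider (M2), and write $a=e(h)$ and $b=e(k)$. Define graded free $L_e$-modules by
\[
X_e=L_e\quad(e\ne b),\qquad X_b=L_b\oplus(L_a\otimes_KL_b),
\]
where the summand $L_a\otimes L_b$ has degree $d(h)+1-d(k)$ and everything else has degree zero. Let $T=\bigoplus_eX_e\otimes_{L_e}P_e$. Then
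\[
\widetilde N=T\otimes_AN=\bigoplus_{j\in H}\widetilde U_j,\qquad\text{where }\widetilde U_j=X_{e(j)}\otimes_{L_{e(j)}}U_j.
\]
By the definition of $A$, the algebra $\cE=\End_A(T)$ acts faithfully on $\widetilde N$ and consists of the sums $f_0+f_1$ of the following form. The term $f_0$ is given by an $L_e$-linear endomorphism of each $X_e$. The term $f_1$ is an arbitrary sum of $K$-linear maps $\widetilde U_i\to\widetilde U_j$ with $i<j$.

Give $T$ the differential
\[
\delta\colon\widetilde U_h=L_a\to L_a\otimes U_k\subseteq\widetilde U_k,\qquad x\mapsto x\otimes1_k.
\]
Then $T$ is the direct sum of the $P_e$ with $e\ne a$ and a shifted cone of a map from $P_a$ to copies of a shift of $P_b$. So $T$ generates $\per A$. It suffices to show that the dg algebra $\cE$ is quasi-isomorphic to $A(\Gamma',d')$.

The subspace $C=\widetilde U_h\oplus(L_a\otimes1_k)$ is a contractible subcomplex of $\widetilde N$ on which $L_a$ acts. Let $\cB\subseteq\cE$ be the dg subalgebra of those elements whose restriction to $C$ is multiplication by an element of $L_a$. Let $Y=\bigoplus_{j\ge k}\widetilde U_j$. Any $K$-linear map $L_a\otimes1_k\to\widetilde U_k$ extends to an $L_b$-linear endomorphism of $X_b$. Hence the image of the restriction map $\cE\to\Hom_K(C,\widetilde N)$ is $L_a\oplus\Hom_K(C,Y)$. Thus $\cE/\cB\cong\Hom_K(C,Y)$ is acyclic, and $\cB\subseteq\cE$ is a quasi-isomorphism.

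The quotient $N'=\widetilde N/C$ has zero differential. It is the direct sum of the $U_j$ with $j\ne h$ and of
\[
U'_h=(L_a\otimes bN)/(L_a\otimes1_k)\cong L_a.
\]
This last space is a subquotient of $\widetilde U_{\iota k}$, and it has degree $d(h)+\wt(k)$. We obtain a homomorphism of dg algebras $\psi\colon\cB\to\End_K(N')$.

An element $f_0+f_1$ lies in $\cB$ precisely when $f_1(C)=0$ and $f_0$ consists of the following data:
\begin{itemize}
\item an element of $L_e$ for each $e\neq a,b$;
\item an element of $L_a$, acting on both $X_a$ and $L_a\otimes L_b$;
\item an $L_b$-linear map $L_b\to L_b\oplus(L_a\otimes L_b)$.
\end{itemize}
The component $L_b\to L_a\otimes L_b$ induces a map $U_{\iota k}\to U'_h$. The resulting map
\[
\Hom_{L_b}(L_b,L_a\otimes L_b)\to\Hom_K(U_{\iota k},U'_h)
\]
is bijective, by the non-degeneracy of the pairing $t_{\iota k}(xy)$. The rest of $f_0$ gives the diagonal subalgebra of $A(\Gamma',d')$. The terms $f_1$ give all the remaining order-increasing maps, where $U'_h$ is placed immediately after $U_{\iota k}$. So the image of $\psi$ is $A(\Gamma',d')$.

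Finally, an element of the kernel of $\psi$ has $f_0=0$, vanishes on $C$, and has image in $C$. Since $h$ and $k$ are consecutive, the kernel is $\Hom_K(\bigoplus_{j<h}\widetilde U_j,C)$. This is acyclic, as required.
\end{proof}

\subsection{The normal form}
We record the order at a vertex as a word in its half-edges, and we write $k'=\iota k$. Sliding letters one at a time gives the following rule.
\begin{enumerate}[label=($*$)]
\item A subword containing neither $k$ nor $k'$ can be moved from immediately before $k$ to immediately after $k'$, and conversely.
\end{enumerate}
In particular, any subword can be moved past an adjacent crease.

\begin{lem}\label{lem:Normal}
Let $\Gamma$ be connected and let $v_0\in V$. By slides, we can arrange that every other vertex is a leaf attached to $v_0$, and that the word at $v_0$ is
\begin{equation}\label{eq:Normal}
z_1\cdots z_o\;\prod_{i=1}^g(a_ib_ia_i'b_i')\;\prod_{j=1}^r(c_jx^{m_j}c_j')\;x^{m_0-1}.
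\end{equation}
Here the $z_i$ are the creases, and each letter $x$ stands for a half-edge leading to a leaf. The creases, and also the blocks $c_jx^{m_j}c_j'$, can be put in any order.
\end{lem}
\begin{proof}
Suppose that $k\in v\ne v_0$ and $k'\in v_0$. By ($*$), all other half-edges at $v$ can be moved to $v_0$. Repeating this makes every vertex other than $v_0$ a leaf attached to $v_0$. Next, move the creases to the front in any desired order.

Suppose that the remaining word contains two interlaced loops. By ($*$),
\begin{align*}
B_1aB_2bB_3a'B_4b'B_5&\sim B_1abB_3B_2a'B_4b'B_5\sim B_1aba'B_4B_3B_2b'B_5\\
&\sim B_1B_4B_3B_2aba'b'B_5.
\end{align*}
Moreover, for any subword $B$,
\begin{equation}\label{eq:Handle}
Baba'b'\sim aba'Bb'\sim abBa'b'\sim aBba'b'\sim aba'b'B.
\end{equation}
So we can split off a factor $aba'b'$ at the front. Continue with the rest of the word until no loops are interlaced.

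If a loop remains, choose an innermost one. The word is then $B_1cx^mc'B_2$, which becomes $cx^mc'B_1B_2$ by ($*$). Induction gives \eqref{eq:Normal}. The last move also interchanges adjacent blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Suff}]
Choose vertices $v_0$ of $\Gamma$ and $v_0'$ of $\Gamma'$ that lie in faces of the same type, and apply Lemma~\ref{lem:Normal} to both graphs. In \eqref{eq:Normal}, the $j$-th block encloses a face of type
\[
\bigl(m_j,\ m_j+1+d(c_j)-d(c_j')\bigr).
\]
The only other face is that of $v_0$, which contains $m_0$ vertices. By Lemma~\ref{lem:SlideFaces} and the hypotheses, we can order the creases and blocks so that the two graphs have the same crease algebras $L_{z_i}$, the same $r$, the same $m_j$, and the same differences $d(c_j)-d(c_j')$. They have the same $g$ by \eqref{eq:Euler}. Up to (M1), the two graded graphs can now differ only in the numbers $d(a_i)-d(a_i')$ and $d(b_i)-d(b_i')$.

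Let $z=z_o$. By \eqref{eq:Handle} with $B=z$, we can bring $z$ to any position within or beside any factor $aba'b'$, by moves that change only $d(z)$. Bring $z$ immediately after $a$, and slide $a$ along $z$. This raises $d(a)$ by $\wt(z)=1$ and leaves $z$ immediately before $a$. Now return $z$ to its original place. The word is as it was, and only $d(a)$ and $d(z)$ have changed. The same procedure applies to $b$, and it is reversible. So all the remaining differences can be made zero in both graphs. The two graded graphs are thus related by moves, and Proposition~\ref{prop:Slide} completes the proof.
\end{proof}

\section{Classification up to Derived Equivalence}\label{sec:Class}
We consider the following two conditions on $(\Gamma,d)$.
\begin{enumerate}
\item[(U)] $d=0$.
\item[(S)] $\Gamma$ has no punctures, and every crease algebra is separable over $K$.
\end{enumerate}

\begin{thm}\label{thm:Main}
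Let $A=A(\Gamma,d)$ and $A'=A(\Gamma',d')$, where $\Gamma$ and $\Gamma'$ are connected and have at least one crease. Suppose that both satisfy \textup{(U)} or that both satisfy \textup{(S)}. Then $A$ and $A'$ are derived equivalent if and only if $\AG(A)=\AG(A')$ and $\cL(A)=\cL(A')$.
\end{thm}

One implication is Theorem~\ref{thm:Suff}. For the other, we recover the invariants in stages.

We first note that, under either condition, $K_0(\per A)$ is free on the indecomposable projective modules and $K_0(\Dfd(A))$ is free on the simple modules. This is classical under (U). Under (S), every $W_{<h}$ has finite projective dimension by Lemma~\ref{lem:Syzygy}. Hence so does $J$, and so does every graded module. Given $X\in\Dfd(A)$, choose a map to $X$ from a finite sum of shifted projectives that is surjective on cohomology. The cohomology of its cone is a shifted syzygy of $H^*X$. By induction, $X$ is a finite iterated extension of shifted projectives. So the projectives generate the Grothendieck group, and hence so do the simples. Independence follows by applying $-\otimes^{\mathbf L}_AS$ and by taking dimension vectors, respectively.

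\subsection{Crease fields and punctures}
\begin{lem}\label{lem:Fields}
Let $L$ be a quadratic field extension of $K$. Among the algebras satisfying \textup{(U)}, the number of creases $c$ with $L_c\cong L$ is a derived invariant. The same holds among those satisfying \textup{(S)}.
\end{lem}
\begin{proof}
A bimodule inducing a derived equivalence still does so after extending scalars to $L$. Hence the cokernel of
\[
-\otimes_KL\colon K_0(\Dfd(A))\to K_0(\Dfd(A\otimes_KL))
\]
is a derived invariant. Both groups are free on the simple modules, since $A\otimes_KL$ is ungraded or again satisfies (S).

A simple $A$-module remains simple over $L$ unless it is the module $L_c$ for a crease with $L_c\cong L$. In that case, its class becomes the sum of two distinct simple classes if $L$ is separable, and twice a simple class if $L$ is inseparable. So the required number is the dimension of the cokernel tensored with $\mathbb F_2$.
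\end{proof}

\begin{lem}\label{lem:Punctures}
Among the algebras satisfying \textup{(U)}, the multiset of types of punctures is a derived invariant.
\end{lem}
\begin{proof}
Let $H_0$ be the set of half-edges that lie in punctures. For $h\in H_0$, put $G_h=W_{<h}$. By Lemma~\ref{lem:Syzygy}, the $G_h$ are non-zero and $\Omega G_{\varphi(h)}\cong G_h$. In particular, they are not projective. The other modules $W_{<h}$ have finite projective dimension. As $J$ is a direct sum of modules $W_{<h}$, the $G_h$ generate $\Dfd(A)/\per A$ as a triangulated category.

For $h,k\in H_0$, the presentation of $G_{\varphi(h)}=W_{\le\iota h}$ from Lemma~\ref{lem:Syzygy} gives
\[
\Hom_A(G_{\varphi(h)},G_k)=\{y\in G_ke(h):y(1_h)=0\}.
\]
This space is spanned by $t_{\iota h}$ if $\iota h<k$, and is zero otherwise. In other words, $\Hom_A(G_j,G_k)$ is spanned by the inclusion if $j\le k$, and is zero otherwise. If $j<k$, the inclusion factors through $P_{e(j)}$ by the maps $y\mapsto y(-)x_0$ and $a\mapsto t_j\circ a$, where $x_0\in U_j$ satisfies $t_j(x_0)=1$. So the stable morphism space from $G_j$ to $G_k$ is $K$ if $j=k$ and is zero otherwise.

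By \eqref{eq:Res} and \eqref{eq:Bimod}, $A$ is Gorenstein. The $G_h$ are periodic, and hence maximal Cohen--Macaulay. For such modules, morphisms in $\Dfd(A)/\per A$ are the stable morphisms (\cite{Buchweitz}). It follows that the finite direct sums of the $G_h$ are closed under cones and shifts, and so they exhaust the quotient. Thus the indecomposable objects of the quotient are indexed by $H_0$, and the shift acts on them as $\varphi$. A puncture of type $(0,\ell)$ is an orbit of size $\ell$.
\end{proof}

\subsection{Boundary faces}
\begin{lem}\label{lem:Faces}
Suppose that $\Gamma$ and $\Gamma'$ are connected and not Dynkin, and that $A$ and $A'$ are derived equivalent. Then their non-exceptional boundary faces have the same multiset of types.
\end{lem}
\begin{proof}
Let $F\colon\per A\to\per A'$ be the equivalence. It commutes with the Serre functors. Let $f$ be a non-exceptional boundary face of $\Gamma$ of type $(m,\ell)$, and put $X=FW_v$ for some $v\in f$. By Lemma~\ref{lem:Tube}(c), $X$ is indecomposable and $\tau^2X\not\cong X$. Also $\nu^mX\cong X[\ell]$.

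By Lemma~\ref{lem:Periodic}, $X$ lies in $\cT_{f'}$ for a boundary face $f'$ of $\Gamma'$. This face is not exceptional, by Lemma~\ref{lem:Tube}(b). The $\nu$-orbit of $W_v$ generates $\cT_f$, so $F\cT_f\subseteq\cT_{f'}$. Applying the same argument to $F^{-1}$ shows that $f\mapsto f'$ is a bijection between the non-exceptional boundary faces, with $F\cT_f=\cT_{f'}$.

Let $(m',\ell')$ be the type of $f'$. Then $m=m'$ by Lemma~\ref{lem:Tube}(a). The object $X$ is built in finitely many steps from objects $W$ with $\nu^mW\cong W[\ell']$. So the cohomology of
\[
(\nu^{jm}X)[-j\ell']\cong X[j(\ell-\ell')]
\]
lies in a range of degrees that is independent of $j$. Hence $\ell=\ell'$.
\end{proof}

The exceptional faces cannot be found in this way, as the objects $X$ with $X\otimes^{\mathbf L}_AN=0$ also satisfy $\tau^2X\cong X$. We count them using the Coxeter transformation. Let $o_s$ be the number of split creases, and let $\beta$ be the number of boundary faces with $m\equiv\ell\pmod2$.

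\begin{lem}\label{lem:Coxeter}
Suppose that $\Gamma$ is connected, has a crease, and satisfies \textup{(U)} or \textup{(S)}. Let $G=K_0(\per A)\otimes\QQ$.
\begin{enumerate}[label=(\alph*)]
\item The characteristic polynomial of $\tau$ on $G$ is
\[
(t-1)^{n+o-|V|}\,(t+1)^{o_s}\prod_f\bigl(t^{m}-(-1)^{\ell-m}\bigr),
\]
where $f$ runs over the boundary faces.
\item For all sufficiently divisible $k>0$, the rank of $\tau^k-1$ on $G$ is $\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi_v(X)$ be the Euler characteristic of $X\otimes^{\mathbf L}_AN_v$. Suppose that $\sum_v\lambda_v\chi_v=0$. Evaluating on the $P_e$ shows that $\lambda_v=0$ if $v$ carries a crease, and that $\lambda_v=\pm\lambda_w$ if $v$ and $w$ are adjacent. So the $\chi_v$ are linearly independent. Since $\chi_v$ is the Euler pairing with $W_v$, the classes $[W_v]$ are also independent.

Let $G_0$ be their span. The map $\gamma=\sum_v\chi_v(-)[W_v]$ sends $G$ onto $G_0$, and $\tau=\Theta-\gamma$ by \eqref{eq:Triangle}. The involution $\Theta$ fixes $G_0$ pointwise. It interchanges the two indecomposable projectives at each split crease and fixes all other indecomposable projectives. As $\dim G=n+o+o_s$, the action of $\tau$ on $G/G_0$ gives the first two factors in (a). The action on $G_0$ gives the product, by Proposition~\ref{prop:Serre}(b).

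Let $k$ be even and a multiple of the order of $\tau$ on $G_0$. Put $\Phi=\Theta\tau=1-\gamma$. Then
\[
\tau^k-1=\Phi^k-1=-(1+\Phi+\dots+\Phi^{k-1})\gamma.
\]
On $G_0$ we have $\Phi=\tau$. So the image of this map is the space of $\tau$-invariants of $G_0$, which has dimension $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $A$ and $A'$ be derived equivalent. By Lemma~\ref{lem:Fields}, they have the same non-split crease algebras.

Suppose first that $\Gamma$ is Dynkin, with $m$ vertices. Then $\AG(A)=\{(m,m-1)\}$. By Theorem~\ref{thm:Suff}, $A$ is derived equivalent to the ungraded algebra of the word $zx^{m-1}$. This is hereditary of type $C_m$ if the crease is not split, and of type $D_{m+1}$ if it is split (where $D_2=A_1\times A_1$ and $D_3=A_3$). Such algebras are representation-finite (\cite{DR}), so $\per A$ has finitely many indecomposable objects up to shift. By Lemma~\ref{lem:Tube}(a), $\Gamma'$ is also Dynkin. Each graph has exactly one crease, so $\cL(A)=\cL(A')$. The rank of $K_0$ then determines $m$.

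By symmetry, we may now assume that neither graph is Dynkin. Let us call a quantity \emph{known} if we have shown that it is the same for both algebras. The types of all non-exceptional faces are known, by Lemmata~\ref{lem:Punctures} and~\ref{lem:Faces}. Exceptional faces have $m=\ell$, so $\sum_f(m-\ell)$ is known. Let $\varepsilon_1$ and $\varepsilon_2$ be the numbers of faces of types $(1,1)$ and $(2,2)$.

By Lemma~\ref{lem:Coxeter}(b), $\beta$ is known, and hence so is $\varepsilon_1+\varepsilon_2$. The eigenvalue $1$ of $\tau$ has multiplicity $n+o-|V|+\beta$, so $n+o-|V|$ is known. By \eqref{eq:Euler},
\[
o=2(n+o-|V|)+\sum_f(m-\ell).
\]
Thus $o$ is known, and so is $o_s$. This gives $\cL(A)=\cL(A')$. Finally, the multiplicity of the eigenvalue $-1$ is $o_s+\varepsilon_2$ plus a contribution from the non-exceptional faces. So $\varepsilon_2$ and $\varepsilon_1$ are known, and $\AG(A)=\AG(A')$.
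\end{proof}

When every crease is split, $\cL(A)$ records only the number of creases. We therefore have the following.

\begin{cor}\label{cor:Skew}
Over any field, two connected skewed-gentle algebras, each with a special loop, are derived equivalent if and only if they have the same Avella-Alaminos--Geiss invariant and the same number of special loops.
\end{cor}

\section{Closure Under Derived Equivalence}\label{sec:Closure}
All algebras in this section are ungraded and finite-dimensional. The next theorem is that of \cite{SZ} when there are no creases, and that of \cite[Section 7]{Duffield} otherwise. We give an independent proof, based on the sequence \eqref{eq:Bimod}.

\begin{thm}\label{thm:Closure}
Suppose that $\Gamma$ has no split crease and that $B$ is derived equivalent to $A=A(\Gamma)$. Then $B$ is Morita equivalent to $A(\Gamma')$ for some $\Gamma'$ with no split crease.
\end{thm}

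\subsection{Recognition by the trace form}
\begin{lem}\label{lem:Recognition}
Let $B$ be a basic unital subalgebra of a finite product $M=\prod_v\End_K(N_v)$ of matrix algebras. Let $B^\perp$ be its orthogonal complement for the trace form. Suppose that $B^\perp=uB$, where $u$ is a unit of $M$ such that $u^2\in B$ and $u$ commutes with a complete set of primitive orthogonal idempotents of $B$. Then $B\cong A(\Gamma')$ for some $\Gamma'$ with no split crease.
\end{lem}
\begin{proof}
As $B^\perp$ is a $B$-bimodule, $Bu=uB$. Hence $R=B+uB$ is a subalgebra of $M$. Choose a composition series of each $N_v$ as an $R$-module. Call the factors $U_h$, ordered from the top down. Let $\mathfrak p\subseteq M$ be the stabiliser of these flags, and let $J$ be its radical.

We have $J=\mathfrak p^\perp\subseteq B^\perp=uB$. Since $u$ is a unit of $\mathfrak p$, it follows that $J\subseteq B$. Write bars for images in $\mathfrak p/J=\prod_h\End_K(U_h)$. There, the orthogonal complement of $\bar B$ is $\bar u\bar B$.

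The radical of $\bar B$ is normalised by $\bar u$, so it generates a nilpotent ideal of $\bar R$. This ideal is zero, because $\bar R$ has a faithful semisimple module. As $B$ is basic, $\bar B$ is therefore a product of division algebras.

Let $\Delta$ be one of these, with identity $\epsilon$. By hypothesis, $\epsilon$ is central in $\bar R$, so it acts on each $U_h$ as $0$ or $1$. Let $H_\Delta$ be the set of $h$ for which it acts as $1$. The orthogonal complement of $\Delta$ in $\prod_{h\in H_\Delta}\End_K(U_h)$ is $\bar u\Delta$. Hence
\[
\sum_{h\in H_\Delta}(\dim U_h)^2=2\dim\Delta.
\]
Each $\dim U_h$ here is a positive multiple of $\dim\Delta$, which leaves two possibilities. Either $\Delta=K$ and $H_\Delta$ has two elements, each with $\dim U_h=1$. Or $\Delta$ is a quadratic field and $H_\Delta$ has one element, with $U_h\cong\Delta$. Take the sets $H_\Delta$ as the edges of $\Gamma'$. Splitting the flags gives $B=\bar B\oplus J=A(\Gamma')$.
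\end{proof}

\begin{lem}\label{lem:Rigid}
Suppose that $\Gamma$ has no split crease. If $X\in\per A(\Gamma)$ and $\Hom(X,X[1])=0$, then $\Theta X\cong X$.
\end{lem}
\begin{proof}
The $P_e$ are the indecomposable projective modules. So we may take $X$ to be a complex of direct sums of the $P_e$ whose differential $\delta$ has entries in $J$. The group $\mathbb G=\prod_h\mathrm{GL}(U_h)$ acts on $J$ by conjugation, preserving products and each subspace $e'Je$. Conjugating the entries of $\delta$ by $g\in\mathbb G$ gives a differential $\delta^g$ on the same terms. Since $I=uA$ and $u$ commutes with each $e$, the differential $\delta^u$ gives $\Theta X$.

Extend scalars to an algebraic closure of $K$, and consider the variety of all differentials on these terms. Suppose that a complex $Y$ in this variety has $\Hom(Y,Y[1])=0$. Then its orbit under the automorphism group of the terms is open. Indeed, the tangent space to the scheme of differentials consists of the $1$-cocycles of $\End(Y)$, and the differential of the orbit map has the $1$-coboundaries as its image. This is Voigt's lemma for complexes (cf.\ \cite{HS}).

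Thus the orbits of $\delta$ and $\delta^u$ are both open. Their preimages under $g\mapsto\delta^g$ are non-empty open subsets of the irreducible variety $\mathbb G$, and so they meet. Hence $X$ and $\Theta X$ are isomorphic as complexes over the algebraic closure. By the Noether--Deuring theorem, they are isomorphic over $K$.
\end{proof}

\subsection{The proof of closure and its consequences}
\begin{proof}[Proof of Theorem~\ref{thm:Closure}]
We may assume that $B=\End(T)$ for a basic tilting complex $T=\bigoplus_iT_i$ with indecomposable summands $T_i$. By Lemma~\ref{lem:Rigid}, there is an isomorphism $\theta\colon T\to\Theta T$ that is a direct sum of isomorphisms $T_i\to\Theta T_i$.

Apply $T\otimes_A-\otimes_A\Hom_A(T,A)$ to $A$, $I$ and $M$. We obtain the complexes
\[
\cE=\End_A(T),\qquad\mathcal I=\Hom_A(T,\Theta T),\qquad\mathcal M=\prod_v\End_K(T\otimes_AN_v),
\]
of which the first two are subcomplexes of the third. Since $I^2\subseteq A$, we have $\mathcal I^2\subseteq\cE$. The sequence \eqref{eq:Bimod} becomes an exact sequence
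\[
0\to\mathcal I\to\mathcal M\to D\cE\to0,
\]
in which the last map is given by the supertrace form.

The outer terms have cohomology only in degree zero, since $T$ is tilting and $\Theta T\cong T$. So the same is true of $\mathcal M$. Hence each $N'_v=H^*(T\otimes_AN_v)$ is concentrated in a single degree. Writing $M'=\prod_v\End_K(N'_v)$, we obtain an exact sequence
\[
0\to\Hom(T,\Theta T)\to M'\to DB\to0.
\]
The last map is dual to the algebra homomorphism $B\to M'$, which is therefore injective. The orthogonal complement of $B$ for the supertrace form is $\Hom(T,\Theta T)=u'B$, where $u'\in M'$ is the image of $\theta$.

The element $u'$ is a unit, because $\theta$ is an isomorphism and $I\otimes_AN_v\cong N_v$. It commutes with the idempotents of the $T_i$, and $(u')^2\in B$. On each factor of $M'$, the supertrace and the trace differ by a sign. Multiplying $u'$ by these central signs gives an element that satisfies the hypotheses of Lemma~\ref{lem:Recognition}.
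\end{proof}

\begin{cor}\label{cor:Folded}
Let $A$ be a connected folded gentle algebra. An algebra $B$ is derived equivalent to $A$ if and only if $B$ is a connected folded gentle algebra with $\AG(B)=\AG(A)$ and $\cL(B)=\cL(A)$. There are finitely many such $B$ up to Morita equivalence.
\end{cor}
\begin{proof}
Suppose that $B$ is derived equivalent to $A$. By Theorem~\ref{thm:Closure}, $B$ is Morita equivalent to some $A(\Gamma')$ with no split crease. The graph $\Gamma'$ is connected because the centre is a derived invariant, and it has a crease by Lemma~\ref{lem:Fields}. The first statement now follows from Theorem~\ref{thm:Main}. The invariants fix the crease algebras and, by \eqref{eq:Euler}, the number of half-edges. This leaves finitely many $\Gamma'$.
\end{proof}

It remains to compare algebras that have creases with those that do not.

\begin{prop}\label{prop:Gentle}
Let $\Gamma$ be connected with at least one crease. Then $A(\Gamma)$ is derived equivalent to a gentle algebra if and only if all creases are split and $\Gamma$ is given by one of the words $z$, $zx$, $xz$ and $z_1z_2$.
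\end{prop}
\begin{proof}
These words give $K\times K$, two path algebras of type $A_3$, and the path algebra of a square with alternating orientation. All of these are gentle.

Conversely, suppose that $A(\Gamma)$ is derived equivalent to a gentle algebra. By Theorem~\ref{thm:Closure} and Lemma~\ref{lem:Fields}, all creases are split and $A(\Gamma)$ is itself gentle. By Lemma~\ref{lem:Syzygy} applied to a graph without creases, it then has the following property on both sides. The radical of each indecomposable projective is a direct sum of at most two uniserial modules, each with uniserial or zero syzygy.

Let $z$ be a crease, and suppose that $z<k$. Then $W_{<k}$ is a direct summand of such a radical. It is not uniserial, as it has the semisimple subquotient $DU_z$ of length two. If at least two half-edges precede $k$, then $W_{<k}$ is also indecomposable. This is because the commutant of the strictly block triangular matrices with at least two blocks is a local algebra. So $z$ is the only half-edge preceding $k$. Together with the dual statement, this shows that the vertex of $z$ has at most two half-edges.

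If it has only one, then $\Gamma$ is $z$. Otherwise we may assume by duality that it is $zk$. If $k$ is a crease, then $\Gamma$ is $z_1z_2$. If not, then $\rad P_{e(k)}=DU_z\oplus W_{<\iota k}$. The first term has two summands already, so $\iota k$ is first at its vertex. If $\iota k$ had a successor $j$, then the simple module $W_{<j}$ would have syzygy $DU_z$, which is not uniserial. Hence $\Gamma$ is $zx$.
\end{proof}

\appendix
\section{An Explicit Worked Example}\label{sec:Example}
We revisit the algebra $A$ over $\mathbb F_3$ from \cite[Appendix A]{Duffield}. Its maximal paths are $\alpha\eta_1\beta\zeta$ and $\gamma\delta\eta_4\xi$, and its crease polynomials are $x^2+1$ and $x^2+x+2$. We list half-edges in the order in which the paths visit them. The opposite convention reverses all the orders and gives the same invariants.

Write $a,b,c$ for the edges corresponding to the vertices $2,3,5$ of the quiver. The ribbon graph has two vertices,
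\[
v=a\,z_1\,b\,c,\qquad w=a'\,b'\,z_4\,c'.
\]
It has the single face $(v,a,b',c,w,a',z_1,b,z_4,c')$. Thus $\AG(A)=\{(2,6)\}$ and $\cL(A)=\{\mathbb F_9,\mathbb F_9\}$.

By Corollary~\ref{cor:Folded} and \eqref{eq:Euler}, the algebras derived equivalent to $A$ are, up to Morita equivalence, exactly the $A(\Gamma')$ for which $\Gamma'$ has two vertices, three ordinary edges, two creases with field $\mathbb F_9$, and one face. One such graph is the normal form $z_1z_2\,aba'b'\,x$. Another is
\[
v=a\,z_1\,b,\qquad w=a'\,c\,b'\,c'\,z_4,
\]
whose only face is $(v,a,c,z_4,w,a',z_1,b,c',b')$. This is the algebra obtained from $A$ by an explicit tilting complex in \cite[Appendix A]{Duffield}.

Now take the same quiver and relations over $\QQ$. The crease fields become $\QQ(\sqrt{-1})$ and $\QQ(\sqrt{-7})$. Interchanging the two crease polynomials does not change the derived equivalence class. Replacing the second polynomial by $x^2+1$ does change it, although the unfolded gentle algebra of \cite{Duffield} stays the same.

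\end{document}
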